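# On iterated duals of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $A^*=\mathrm{Hom}(A,\mathbb Z)$. We construct in ZFC pairwise non-isomorphic abelian groups $A_n$, $n\in\mathbb Z$, with $A_n^*\cong A_{n+1}$ for all $n$. This answers a question of Eklof and Mekler, for which Ohta had given a positive answer under an additional set-theoretical hypothesis. More generally, we determine all ways in which dualization can act on a countable family of dual groups partially ordered by the relation of being a direct summand.

&nbsp;

All groups in this paper are abelian. A *dual group* is a group isomorphic to some $A^*$. A group $A$ is *reflexive* if the evaluation map $A\to A^{**}$ is an isomorphism, and *strongly non-reflexive* if $A$ and $A^{**}$ are not isomorphic at all. Specker [8] proved that countable free groups are reflexive. Non-reflexive dual groups were found by Eda and Ohta [1]; for strongly non-reflexive groups see [3] and [2].

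Eklof and Mekler [2] asked whether there is a $\mathbb Z$-chain of strongly non-reflexive dual groups, that is, a sequence $(A_n)_{n\in\mathbb Z}$ with
$$A_n^*\cong A_{n+1}\quad\text{and}\quad A_n\not\cong A_{n+2}$$
for all $n$. The best earlier results known to us are two theorems of Ohta [7]. First, such a chain exists if for every $i$ with $1<i<\omega$ there is a non-reflecting stationary subset of $\omega_i$ consisting of ordinals of cofinality $\omega$. Second, in ZFC one can have $A_n^*\cong A_{n+1}$ for all $n$ and $A_n\not\cong A_{n+2}$ for all negative $n$. The hypothesis of the first theorem holds in $L$. Relative to a Mahlo cardinal, it can fail already for $i=2$ [5].

In Corollary 8 we obtain the full chain in ZFC. Our groups have power $2^{\omega}$, and $A_m$ embeds in $A_n$ only when $n-m$ is even and non-negative. Corollary 9 gives $2^{\omega_1}$ unrelated chains. Both follow from Theorem 1, which realizes much more general patterns of duals.

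Like [1] and [7], we work with groups of continuous integer-valued functions. The description of their duals by compact supports, and the use of stationary sets to make them non-reflexive, go back to [1]. Lemma 2 is a version of that description, and we include its proof. Telling dual groups apart by stationary subsets of $\omega_1$ is also a known method [2]. The new ingredient is the space of Lemma 3. It has power $\omega_1$ and is built from an infinite sequence of stationary sets, and each double dualization of its function group exposes just one more of these sets.

We write $A^\omega$ for the product and $A^{(\omega)}$ for the direct sum of $\omega$ copies of $A$. The unit vectors of $\mathbb Z^\omega$ are $e_n$, $n<\omega$. We use the following classical facts ([8], [4, §94]).

(S1) A homomorphism from $\mathbb Z^\omega$ to a free group maps all but finitely many $e_n$ to $0$. If it maps every $e_n$ to $0$, it is zero.

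(S2) For any groups $H_n$, the natural map $\bigoplus_{n<\omega}H_n^*\to(\prod_{n<\omega}H_n)^*$ is an isomorphism.

From set theory we need Fodor's lemma and the fact that a stationary subset of $\omega_1$ splits into $\omega_1$ disjoint stationary sets [6]. Subsets of $\omega_1$ carry the topology induced by the order topology of $\omega_1$. A *club* is a closed unbounded subset of $\omega_1$.

**Theorem 1.** *Let $P$ be a partial order of power $\le 2^{\omega_1}$ in which every element has at most countably many predecessors. Let $\tau:P\to P$ be order preserving, with $p\le\tau(\tau(p))$ for all $p$. Then there are dual groups $A_p$, $p\in P$, of power $2^\omega$ such that:*

*(i) $A_p^*\cong A_{\tau(p)}$;*

*(ii) if $p\le q$, then $A_p$ is isomorphic to a direct summand of $A_q$;*

*(iii) if $p\not\le q$, then $A_p$ is not isomorphic to any subgroup of $A_q$.*

**Remark.** Both assumptions on $\tau$ are necessary. Dualization preserves direct summands, and every dual group is isomorphic to a direct summand of its double dual.

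We first describe the class of spaces used in the proof. A *layered space* is a first countable Hausdorff space $X$ with a base of clopen sets, together with a continuous map $h:X\to\omega_1$, such that:

(a) $X_\gamma=\{x\in X\mid h(x)\le\gamma\}$ is countable for every $\gamma<\omega_1$;

(b) $h(X)$ contains no club.

Each $X_\gamma$ is clopen. It is also regular and second countable, hence metrizable. Let $C(X)$ be the group of continuous functions $X\to\mathbb Z$, where $\mathbb Z$ is discrete. Let $C_0(X)$ be the subgroup of functions which vanish outside some $X_\gamma$. We write $1_U$ for the characteristic function of $U$.

Suppose $K\subseteq X$ is compact. Then $K\subseteq X_\gamma$ for some $\gamma$, and every clopen subset of $K$ is the trace of a clopen subset of $X_\gamma$. Hence the restriction map $C_0(X)\to C(K)$ is onto.

Moreover, $C(K)$ is a countable free group, and so it is reflexive. To see this, take finer and finer finite clopen partitions of $K$ such that every clopen subset of $K$ is a union of cells of one of them. The functions constant on the cells of the $n$th partition form a finitely generated free group. Each of these groups is a direct summand of the next, and their union is $C(K)$.

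We say that $\mu\in C(X)^*$ is *carried* by $K$ if $\mu(f)=0$ whenever $f$ vanishes on $K$. The functionals carried by a compact set $K$ can be identified with the elements of $C(K)^*$. Let $M(X)$ be the group of all $\mu\in C(X)^*$ carried by some compact set. It contains the point evaluations $\varepsilon_x$, $x\in X$.

**Lemma 2.** *Let $X$ be a layered space.*

*(i) Restriction is an isomorphism $M(X)\to C_0(X)^*$.*

*(ii) Evaluation is an isomorphism $C(X)\to M(X)^*$.*

**Proof.** (i) If $\mu$ is carried by a subset of $X_\gamma$, then $\mu(f)=\mu(f1_{X_\gamma})$ for all $f$. Thus restriction is one-to-one on $M(X)$.

Now let $\mu\in C_0(X)^*$. Call an open set $U$ *null* if $\mu(f)=0$ for all $f\in C_0(X)$ which vanish outside $U$. Let $K$ be the complement of the union of all null sets.

Suppose $f\in C_0(X)$ vanishes on $K$. The set where $f\ne0$ is countable, clopen and disjoint from $K$. So it is the union of pairwise disjoint clopen null sets $U_n$, $n<\omega$, some of which may be empty. The homomorphism
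$$\mathbb Z^\omega\to\mathbb Z,\qquad (k_n)\mapsto\mu\Big(\sum_n k_nf1_{U_n}\Big)$$
vanishes on every $e_n$. By (S1), $\mu(f)=0$.

Next we show that $K\cap X_\gamma$ is compact for every $\gamma$. If it is not, it contains a sequence $(x_n)$ with no cluster point in $X_\gamma$. Fix a metric on $X_\gamma$ and choose clopen neighbourhoods $U_n\subseteq X_\gamma$ of $x_n$ with diameters tending to $0$. The family $(U_n)$ is locally finite. No $U_n$ is null, so there is $f_n$ vanishing outside $U_n$ with $\mu(f_n)\neq0$. Then $(k_n)\mapsto\mu(\sum_nk_nf_n)$ contradicts (S1).

It follows that $h(K)\cap[0,\gamma]=h(K\cap X_\gamma)$ is compact for every $\gamma$. Hence $h(K)$ is closed in $\omega_1$, and by (b) it is bounded. Therefore $K$ is compact. We have seen that $\mu$ factors through the surjection $C_0(X)\to C(K)$, so $\mu$ is the restriction of an element of $M(X)$.

(ii) The point evaluations show that the map is one-to-one. Let $\Phi\in M(X)^*$ and put $f(x)=\Phi(\varepsilon_x)$. If $K$ is compact, the reflexivity of $C(K)$ gives $g\in C(K)$ with $\Phi(\mu)=\mu(g)$ for all $\mu\in C(K)^*$. Taking $\mu=\varepsilon_x$ we see that $g=f|K$. Thus $f$ is continuous on every compact set. Since $X$ is first countable, $f\in C(X)$, and $\Phi(\mu)=\mu(f)$ for all $\mu\in M(X)$. $\square$

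We now define the particular spaces that we need. Let $\bar S=(S_0,S_1,\ldots)$ be a sequence of stationary, co-stationary sets of non-zero limit ordinals below $\omega_1$. Repetitions are allowed. The points of $X(\bar S)$ are the finite sequences
$$s=(\alpha_0,\ldots,\alpha_m),\qquad m\ge0,\quad \alpha_i\in S_i,\quad \alpha_0>\cdots>\alpha_m .$$
We put $h(s)=\alpha_0$.

Suppose $\bar\gamma=(\gamma_0,\ldots,\gamma_m)$ satisfies
$$\alpha_0>\gamma_0\ge\alpha_1>\gamma_1\ge\cdots\ge\alpha_m>\gamma_m .$$
Then $U(s,\bar\gamma)$ is the set of all $(\beta_0,\ldots,\beta_l)\in X(\bar S)$ such that:

(1) $l\ge m$;

(2) $\gamma_i<\beta_i\le\alpha_i$ for all $i\le m$;

(3) if $l>m$, then $\beta_{m+1}>\gamma_m$.

There is no condition on the coordinates after $\beta_{m+1}$.

From here through Proposition 6 we write
$$X=X(S_0,S_1,\ldots),\qquad Y=X(S_1,S_2,\ldots).$$
Every point of $X$ is either $(\alpha)$ or a concatenation $\alpha^\frown y$, where $\alpha\in S_0$, $y\in Y$ and $h(y)<\alpha$. For each $\gamma<\omega_1$, the set $X$ is the disjoint union of $X_\gamma$ and the two sets
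$$W_\gamma=\{\alpha^\frown y\in X\mid \alpha>\gamma,\ h(y)\le\gamma\},$$
$$V_\gamma=\{(\alpha)\in X\mid\alpha>\gamma\}\cup\{\alpha^\frown y\in X\mid h(y)>\gamma\}.$$

**Lemma 3.** *The sets $U(s,\bar\gamma)$ are neighbourhood bases for a topology which makes $X$ a layered space. In this topology:*

*(i) the sets $V_\gamma\cap X_\alpha$, $\gamma<\alpha$, form a neighbourhood base at $(\alpha)$;*

*(ii) $V_\gamma$ and $W_\gamma$ are clopen;*

*(iii) $(\alpha,y)\mapsto\alpha^\frown y$ is a homeomorphism of $(S_0\setminus[0,\gamma])\times Y_\gamma$ onto $W_\gamma$.*

**Proof.** For fixed $s$, the sets $U(s,\bar\gamma)$ form a countable, downward directed family with intersection $\{s\}$.

Let $t=(\beta_0,\ldots,\beta_l)\in X$ and let $F\subseteq\omega_1$ be finite. Say that two ordinals are *alike* if the same elements of $F$ lie strictly below them. Choose $U(t,\bar\delta)$ so that each $\delta_i$ is at least as large as every element of $F$ below $\beta_i$. Then every $t'=(\beta'_0,\ldots,\beta'_{l'})\in U(t,\bar\delta)$ has the following property:

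$(*)$ $\beta'_i$ and $\beta_i$ are alike for $i\le l$, and if $l'>l$, then $\beta'_{l+1}$ and $\beta_l$ are alike.

Given $U=U(s,\bar\gamma)$, apply this with $F$ the set of all entries of $s$ and $\bar\gamma$. We claim that $t'\in U$ iff $t\in U$.

If $l>m$, this is immediate from $(*)$. If $l=m$, condition (2) has the same truth value for $t$ and $t'$, and when it holds, $(*)$ gives (3) for $t'$. If $l<m$, then $t\notin U$. In this case $t'\in U$ would give $\beta'_{l+1}\le\alpha_{l+1}\le\gamma_l<\beta'_l$, contrary to $(*)$. This proves the claim.

Thus the sets $U(s,\bar\gamma)$ are neighbourhood bases for a first countable Hausdorff topology in which they are all clopen. By (2), $h$ is continuous. Clearly $X_\gamma$ is countable, and $h(X)=S_0$ contains no club. So $X$ is layered, and the same applies to $Y$.

Statement (i) holds because $U((\alpha),(\gamma))=V_\gamma\cap X_\alpha$. Statement (ii) follows from $(*)$ with $F=\{\gamma\}$. Finally, if $y\in Y_\gamma$ and $\gamma\le\gamma_0<\alpha$, then
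$$U(\alpha^\frown y,\ \gamma_0{}^\frown\bar\delta)=\{\beta^\frown z\mid \beta\in S_0\cap(\gamma_0,\alpha],\ z\in U(y,\bar\delta)\}.$$
This gives (iii). $\square$

**Proposition 4.** *$C(X)^*\cong M(X)\oplus M(Y)\oplus\mathbb Z$. Moreover, $C(X)$ and $M(X)$ have power $\le2^\omega$.*

**Proof.** For $c\in\mathbb Z$ and $g\in C_0(Y)$ define $F_{c,g}:X\to\mathbb Z$ by
$$F_{c,g}((\alpha))=c,\qquad F_{c,g}(\alpha^\frown y)=c+g(y).$$
If $g$ vanishes outside $Y_\gamma$, then $F_{c,g}$ is constant on $V_\gamma$ and continuous on $W_\gamma$. Hence $F_{c,g}1_{X\setminus X_\gamma}\in C(X)$.

**Lemma A.** *For every $f\in C(X)$ there is a unique pair $(c,g)\in\mathbb Z\oplus C_0(Y)$ such that $f=F_{c,g}$ outside some $X_\gamma$.*

**Proof.** Uniqueness holds because $S_0$ is unbounded.

For each $\alpha\in S_0$ there is $\gamma_\alpha<\alpha$ such that $f$ is constant on $V_{\gamma_\alpha}\cap X_\alpha$. By Fodor's lemma, $\gamma_\alpha$ has the same value $\gamma$ for unboundedly many $\alpha$. The sets $V_\gamma\cap X_\alpha$ increase with $\alpha$ and their union is $V_\gamma$. So $f$ has a constant value $c$ on $V_\gamma$.

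For $y\in Y_\gamma$, the function $\alpha\mapsto f(\alpha^\frown y)$ is continuous on the stationary set $S_0\setminus[0,\gamma]$. By the same use of Fodor's lemma it is eventually constant. Call its final value $c+g(y)$, and put $g(y)=0$ for $y\notin Y_\gamma$.

Since $Y_\gamma$ is countable, there is $\gamma'\ge\gamma$ such that $f(\alpha^\frown y)=c+g(y)$ for all $y\in Y_\gamma$ and all $\alpha\in S_0$ above $\gamma'$. Fixing one such $\alpha$, we see that $g$ is continuous on the clopen set $Y_\gamma$. Thus $g\in C_0(Y)$, and $f=F_{c,g}$ outside $X_{\gamma'}$. $\square$ Lemma A.

The map $f\mapsto(c,g)$ is a homomorphism of $C(X)$ onto $\mathbb Z\oplus C_0(Y)$ with kernel $C_0(X)$. Therefore the kernel of the restriction map $r:C(X)^*\to C_0(X)^*$ is isomorphic to $\mathbb Z\oplus C_0(Y)^*$. By Lemma 2(i) this is isomorphic to $\mathbb Z\oplus M(Y)$. By the same lemma, $r$ maps $M(X)$ isomorphically onto $C_0(X)^*$. Hence $C(X)^*=M(X)\oplus\ker r$, which proves the first claim.

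The groups $C_0(X)$ and $C_0(Y)$ have power $\le\omega_1\cdot2^\omega=2^\omega$, and hence so does $C(X)$. There are at most $2^\omega$ compact sets $K\subseteq X$, since they are countable, and each $C(K)^*$ has power $\le2^\omega$. This gives the bound for $M(X)$. $\square$

**Remark.** Together with Lemma 2(ii) this gives $C(X)^{**}\cong C(X)\oplus C(Y)\oplus\mathbb Z$.

We next need an invariant of $C(X)$ which detects $S_0$ but not the later sets $S_i$. Call a sequence $(a_n)_{n<\omega}$ in a group $A$ *summable* if some homomorphism $\mathbb Z^\omega\to A$ maps $e_n$ to $a_n$ for all $n$. From (S1) we get:

(S3) If $(a_n)$ is summable in $A$ and $\psi$ is a homomorphism from $A$ to a free group, then $\psi(a_n)=0$ for all but finitely many $n$.

Let $T\subseteq\omega_1$. A *$T$-family* in $A$ is a family $(a_\xi)_{\xi\in D}$ of non-zero elements, indexed by an uncountable set $D\subseteq\omega_1$, such that $(a_{\xi_n})_{n<\omega}$ is summable whenever $\xi_0<\xi_1<\cdots$ lie in $D$ and $\sup_n\xi_n\notin T$.

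An embedding maps a $T$-family to a $T$-family. Also, if a subgroup of a countable product has a $T$-family, then one of the factors has a $T$-family. Indeed, uncountably many members of the family are non-zero in the same coordinate, and we can project them to that coordinate.

**Lemma 5.** *Let $D\subseteq\omega_1$ be uncountable and let $x_\xi\in X$ for $\xi\in D$. There is a club $E$ such that every $\delta\in E\cap S_0$ is the supremum of a sequence $\xi_0<\xi_1<\cdots$ in $D$ for which $(x_{\xi_n})$ converges in $X$.*

**Proof.** There are three cases.

(a) Some point equals $x_\xi$ for uncountably many $\xi$. Let $E$ be the set of limit points of the set of these $\xi$, and we are done.

(b) Case (a) fails, but for some $y\in Y$ uncountably many $x_\xi$ have the form $\alpha_\xi{}^\frown y$. We shrink $D$ so that all of them have this form, and put $D_\gamma=\{\xi\in D\mid\alpha_\xi\le\gamma\}$.

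(c) Neither (a) nor (b) holds. We put $D_\gamma=\{\xi\in D\mid x_\xi\notin V_\gamma\}$.

In cases (b) and (c) every $D_\gamma$ is countable, because $X_\gamma$ and $Y_\gamma$ are countable. Let $E$ be the club of those limit points $\delta$ of $D$ for which $h(x_\xi)<\delta$ for all $\xi\in D\cap\delta$, and $\sup D_\gamma<\delta$ for all $\gamma<\delta$.

Let $\delta\in E\cap S_0$, and let $(\xi_n)$ be any increasing sequence in $D$ with supremum $\delta$. For each $\gamma<\delta$, only finitely many $\xi_n$ belong to $D_\gamma$. In case (b) it follows that $\alpha_{\xi_n}\to\delta$, so $x_{\xi_n}\to\delta^\frown y$ by Lemma 3(iii). In case (c), $x_{\xi_n}\in V_\gamma\cap X_\delta$ for all large $n$, so $x_{\xi_n}\to(\delta)$ by Lemma 3(i). $\square$

**Proposition 6.**

*(i) $C(X)$ has an $S_0$-family.*

*(ii) If $S_0\setminus T$ is stationary, then $C(X)$ has no $T$-family.*

**Proof.** (i) Let $D$ be the set of isolated points of $S_0$. It is unbounded. For $\xi\in D$, let $a_\xi$ be the characteristic function of the non-empty clopen set $h^{-1}(\xi)$. If $(\xi_n)$ is an increasing sequence in $D$ with supremum outside $S_0$, then the sets $h^{-1}(\xi_n)$ form a locally finite family. Hence $(k_n)\mapsto\sum_nk_na_{\xi_n}$ is a homomorphism $\mathbb Z^\omega\to C(X)$.

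(ii) Suppose $(a_\xi)_{\xi\in D}$ is a $T$-family. Choose $x_\xi$ with $a_\xi(x_\xi)\neq0$. By Lemma 5 there is an increasing sequence $(\xi_n)$ in $D$, with supremum in $S_0\setminus T$, such that $(x_{\xi_n})$ converges. Let $K$ consist of the points $x_{\xi_n}$ and their limit. Then $K$ is compact, so $C(K)$ is free. The sequence $(a_{\xi_n})$ is summable, but restriction to $K$ maps none of its terms to $0$. This contradicts (S3). $\square$

**Proposition 7.** *Let $X$ be any layered space. If $\omega_1\setminus(T\cup h(X))$ is stationary, then $M(X)$ has no $T$-family.*

**Proof.** Suppose $(\mu_\xi)_{\xi\in D}$ is a $T$-family. Let $D_\gamma$ be the set of $\xi\in D$ such that $\mu_\xi(f)\ne0$ for some $f$ vanishing outside $X_\gamma$.

We first show that $D_\gamma$ is countable. Fix a countable Boolean algebra $\mathcal B$ of clopen subsets of $X_\gamma$ which is a base for $X_\gamma$. On any compact set, a continuous function vanishing outside $X_\gamma$ agrees with an integer combination of functions $1_U$, $U\in\mathcal B$. So for each $\xi\in D_\gamma$ there is $U\in\mathcal B$ with $\mu_\xi(1_U)\ne0$. If $D_\gamma$ were uncountable, one $U$ would serve for uncountably many $\xi$. Among these $\xi$ there would be an increasing sequence with supremum outside $T$, and $\mu\mapsto\mu(1_U)$ would contradict (S3).

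By Lemma 2(i) we can choose, for each $\xi\in D$, an ordinal $\eta_\xi<\omega_1$ and a function $f_\xi$ vanishing outside $X_{\eta_\xi}$ with $\mu_\xi(f_\xi)\ne0$. By our assumption there is a limit point $\delta$ of $D$ outside $T\cup h(X)$ such that $\eta_\xi<\delta$ for all $\xi\in D\cap\delta$, and $\sup D_\gamma<\delta$ for all $\gamma<\delta$.

Take increasing sequences $(\gamma_n)$ and $(\xi_n)$ with supremum $\delta$ such that $\xi_n\in D\setminus D_{\gamma_n}$. Put
$$g_n=f_{\xi_n}1_{X\setminus X_{\gamma_n}}.$$
Then $\mu_{\xi_n}(g_n)=\mu_{\xi_n}(f_{\xi_n})\neq0$, and $g_n(x)=0$ unless $\gamma_n<h(x)<\delta$.

If $K$ is compact, then $h(K)$ is closed and does not contain $\delta$. So all but finitely many $g_n$ vanish on $K$. Hence $\mu\mapsto(\mu(g_n))_{n<\omega}$ maps $M(X)$ into the free group $\mathbb Z^{(\omega)}$. It maps no term of the summable sequence $(\mu_{\xi_n})$ to $0$, contrary to (S3). $\square$

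**Proof of Theorem 1.** Split the non-zero countable limit ordinals into disjoint stationary sets $R$ and $R_{\xi,i}$, where $\xi<\omega_1$ and $i<2$. Choose distinct functions $u_p:\omega_1\to2$ for $p\in P$, and put
$$T_p=\bigcup_{\xi<\omega_1}R_{\xi,u_p(\xi)}.$$
Each $T_p$ is stationary and disjoint from $R$. If $p\ne q$, then $T_q\setminus T_p$ is stationary.

Let $\sigma=\tau\circ\tau$. By a *path* we mean an eventually constant sequence $\pi=(p_0,p_1,\ldots)$ in $P$ such that $p_{k+1}\le\sigma(p_k)$ for all $k$. For a path $\pi$ let
$$X^\pi=X(T_{p_0},T_{p_1},\ldots),\qquad \pi'=(p_1,p_2,\ldots).$$
Let $\Pi_p$ be the set of paths with $p_0\le p$. It contains the constant path $(p,p,\ldots)$, since $p\le\sigma(p)$. It is countable, since its members are eventually constant and satisfy $p_k\le\sigma^k(p)$.

The map $\pi\mapsto\pi'$ takes $\Pi_p$ onto $\Pi_{\sigma(p)}$. Indeed, $p_0\le p$ implies $p_1\le\sigma(p_0)\le\sigma(p)$. Conversely, if $\rho\in\Pi_{\sigma(p)}$, then $p^\frown\rho\in\Pi_p$.

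We define
$$B_p=\bigoplus_{\pi\in\Pi_p}C(X^\pi)^{(\omega)},\qquad N_p=\prod_{\pi\in\Pi_p}M(X^\pi)^{\omega},\qquad A_p=B_p\oplus N_{\tau(p)}.$$
By (S2) and Lemma 2(ii),
$$N_p^*\cong B_p.$$
By Lemma 2(i), $N_p$ is isomorphic to the dual of $\bigoplus_{\pi\in\Pi_p}C_0(X^\pi)^{(\omega)}$. Thus $A_p$ is a dual group.

Evaluation at the constant function $1$ maps $M(X^\pi)$ onto $\mathbb Z$, so $\mathbb Z$ is a direct summand of $M(X^\pi)$. Hence $N_p\cong N_p\times\mathbb Z^\omega$ for every $p$. Together with Proposition 4, this shows that $A_p$ has power $2^\omega$.

We now prove (i). By Proposition 4,
$$B_p^*\cong N_p\times\prod_{\pi\in\Pi_p}M(X^{\pi'})^\omega\times\mathbb Z^\omega .$$
The middle factor is isomorphic to $N_{\sigma(p)}$, because $\pi\mapsto\pi'$ is onto $\Pi_{\sigma(p)}$ and has countable fibres. This factor absorbs $\mathbb Z^\omega$. It also absorbs $N_p$, since $\Pi_p\subseteq\Pi_{\sigma(p)}$. Hence $B_p^*\cong N_{\sigma(p)}$, and
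$$A_p^*\cong N_{\tau(\tau(p))}\oplus B_{\tau(p)}\cong A_{\tau(p)}.$$

If $p\le q$, then $\Pi_p\subseteq\Pi_q$ and $\Pi_{\tau(p)}\subseteq\Pi_{\tau(q)}$. This gives (ii).

Finally, suppose $p\not\le q$. Proposition 6(i), applied to the constant path $(p,p,\ldots)$, shows that $A_p$ has a $T_p$-family. On the other hand, $A_q$ is a subgroup of a countable product whose factors are of two kinds.

The factors of the first kind are the groups $C(X^\pi)$ with $\pi=(p_0,p_1,\ldots)\in\Pi_q$. Here $p_0\le q$, so $p_0\ne p$ and $T_{p_0}\setminus T_p$ is stationary. By Proposition 6(ii), these groups have no $T_p$-family.

The factors of the second kind are groups $M(X^\pi)$. Since $R$ is disjoint from $T_p\cup h(X^\pi)$, they have no $T_p$-family by Proposition 7.

Hence $A_q$ has no $T_p$-family, and $A_p$ does not embed in $A_q$. This proves (iii). $\square$

The question of Eklof and Mekler concerns the successor function on $\mathbb Z$.

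**Corollary 8.** *There are groups $A_n$, $n\in\mathbb Z$, of power $2^\omega$ such that $A_n^*\cong A_{n+1}$ for all $n$, and $A_m$ embeds in $A_n$ if and only if $n-m$ is even and non-negative. In particular, the $A_n$ are pairwise non-isomorphic, strongly non-reflexive dual groups.*

**Proof.** Order $\mathbb Z$ by letting $m\preceq n$ iff $n-m$ is even and non-negative. Apply Theorem 1 with $\tau(n)=n+1$. $\square$

By the remark after Theorem 1, the embeddings allowed in Corollary 8 exist in every $\mathbb Z$-chain of duals. So no chain can have a smaller embeddability relation.

**Corollary 9.** *There are $2^{\omega_1}$ chains as in Corollary 8 such that no member of one chain embeds in a member of another.*

**Proof.** Apply Theorem 1 to the disjoint union of $2^{\omega_1}$ copies of $(\mathbb Z,\preceq,\tau)$, where elements of different copies are incomparable. $\square$

**Corollary 10.** *Let $Q$ be a countable set and let $\tau:Q\to Q$ be any function with no cycle of length greater than $2$. Then there are pairwise non-isomorphic dual groups $A_q$, $q\in Q$, with $A_q^*\cong A_{\tau(q)}$ for all $q$.*

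**Proof.** Let $p\le q$ iff $q=\tau^{2k}(p)$ for some $k\ge0$. If $\tau^{2k}(p)=p$ for some $k>0$, then $\tau^2(p)=p$ by our assumption. Hence $\le$ is a partial order. The other assumptions of Theorem 1 are clear. $\square$

For example, for every $k<\omega$ there is a dual group whose $k$th iterated dual is the first one isomorphic to its own dual. Sequences of duals can also branch backwards: there is a dual group with infinitely many non-isomorphic preduals, each of which again has infinitely many, and so on.

Cycles of length greater than $2$ lie outside the reach of our method. In such a cycle there would be a group $A$ such that $A$ and $A^{**}$ are not isomorphic, although each is isomorphic to a direct summand of the other. An invariant preserved by embeddings, such as the existence of a $T$-family, cannot separate these two groups. We also leave open whether the two cardinality restrictions on $P$ in Theorem 1 can be removed when larger groups are allowed.

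## References

[1] K. Eda and H. Ohta, On abelian groups of integer-valued continuous functions, their $\mathbb Z$-duals and $\mathbb Z$-reflexivity, in: R. Göbel, E. A. Walker, eds., Abelian group theory (Gordon and Breach, 1987) 241–257.

[2] P. C. Eklof and A. H. Mekler, Almost free modules: set-theoretic methods (North-Holland, 1990; revised edition 2002).

[3] P. C. Eklof, A. H. Mekler and S. Shelah, On strongly-non-reflexive groups, Israel J. Math. 59 (1987) 283–298.

[4] L. Fuchs, Infinite abelian groups, vol. II (Academic Press, 1973).

[5] L. Harrington and S. Shelah, Some exact equiconsistency results in set theory, Notre Dame J. Formal Logic 26 (1985) 178–188.

[6] T. Jech, Set theory, third edition (Springer, 2003).

[7] H. Ohta, Chains of strongly non-reflexive dual groups of integer-valued continuous functions, Proc. Amer. Math. Soc. 124 (1996) 961–967.

[8] E. Specker, Additive Gruppen von Folgen ganzer Zahlen, Portugal. Math. 9 (1950) 131–140.
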